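\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\dd}{\,\mathrm d}

\title{The loss of time regularity of retarded layer potentials on non-smooth boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We lower the exponents in the bounds of Bamberger and Ha-Duong for both layer potentials and all four boundary integral operators of the wave equation, on every Lipschitz boundary and in every dimension. We find the optimal exponents for the classes of Lipschitz curves and of piecewise $\mathcal C^1$ surfaces, and the same bounds hold for all convex bodies. We also construct a Lipschitz surface in $\R^3$ on which the single layer bound for smooth surfaces fails by more than any power of a logarithm.
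\end{abstract}

\section{Introduction}

This paper studies how much regularity in time is lost by the retarded layer potentials of the acoustic wave equation, and by their boundary integral operators, when the boundary is not smooth.

The subject goes back to Bamberger and Ha-Duong \cite{BH1,BH2}. Their variational argument needs only a Lipschitz boundary (see \cite{LS}). It bounds the Laplace transforms of the single layer, double layer and hypersingular operators by multiples of $|s|$, $|s|^{3/2}$ and $|s|^2$. Each power of $|s|$ is one derivative in time, and these exponents are the standard input for the analysis of space-time Galerkin methods and convolution quadrature \cite{Lub,Say}. Dom\'\i nguez and Sayas \cite{DS} showed that the pointwise-in-time bounds derived from them are wasteful, and obtained better ones through evolution equations. Later time domain analyses include \cite{HQSS,JR}. This line of work does not decide whether the exponents themselves are the right ones.

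On smoother boundaries they are not, as the high frequency theory of the Helmholtz equation shows. At wavenumber $k$, the single layer operator has norm $\mathcal O(k^{-1/2}\log k)$ in $L^2$ on piecewise $\mathcal C^{1,1}$ surfaces, by a theorem of Galkowski and Smith \cite{GS}. Han and Tacy \cite{HT} treat the potentials and the double layer operator on piecewise smooth surfaces. These results rest on trace estimates for waves and eigenfunctions \cite{Tat,BGT,Bla} that require at least bounded curvature. For Lipschitz boundaries, estimates of the modulus of the kernel \cite{CGLL,GLMS} give the right order for the single layer operator in the plane, but no decay in three dimensions. Wavenumber-explicit results for still rougher obstacles can be found in \cite{CS}. As far as we know, none of the exponents of \cite{BH1,BH2} had been lowered for general Lipschitz, or even $\mathcal C^1$, surfaces in $\R^3$.

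We show that all six bounds follow from one trace inequality for superpositions of plane waves. The inequality contains an exponent $\alpha$, and the classical bounds correspond to $\alpha=1$. The central result is that every $\alpha>1/2$ works on piecewise $\mathcal C^1$ boundaries and on arbitrary convex ones, in any dimension. If the normal is piecewise H\"older continuous, then $\alpha=1/2$ works, with no logarithm. On an arbitrary Lipschitz boundary in $\R^d$ every $\alpha>1-1/d$ works. This last fact is deduced from a theorem of Du and Zhang \cite{DZ}.

For the central result we freeze one variable on the surface, much as in \cite{BGT}. What remains is an oscillatory integral operator of the kind studied by H\"ormander \cite{Hor}, but with a phase that is only Lipschitz in each variable, so that integration by parts is not available. We replace it by an induction in which one variable is localized to smaller and smaller cubes and the other to larger and larger ones. This scheme is borrowed from butterfly algorithms \cite{CDY} and from the proof of a fractal uncertainty principle by Dyatlov and Jin \cite{DJ}. The point here is that on a graph of slope $1/M$ one can change the scale by a factor $M$ at a cost that does not depend on $M$.

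Two examples complete the picture. On a suitable $\mathcal C^1$ boundary, none of the six exponents given by $\alpha=1/2$ can be lowered. On a suitable Lipschitz surface in $\R^3$, the bound of Galkowski and Smith is false, whatever power of $\log k$ is allowed. We do not determine the best exponent for the class of all Lipschitz surfaces when $d\ge3$. It lies between $1/2$ and $1-1/d$.

Section \ref{sec:2} fixes the setting and Section \ref{sec:3} states the results. The oscillatory integral is estimated in Section \ref{sec:4}, and the trace inequality is proved in Section \ref{sec:5}. The bounds for potentials and operators are derived in Section \ref{sec:6}. Section \ref{sec:7} contains the two examples, and Section \ref{sec:8} compares the results with earlier ones.

\paragraph{Notation and background.} We write $\mathbb S$ for the unit sphere of $\R^d$, $\bx=(x',x_d)$ for points of $\R^d$, and $\widehat f(\xi)=\int e^{-\imath\bx\cdot\xi}f(\bx)\dd\bx$. The norm of $L^2(\mathcal O)$ is $\|\cdot\|_{\mathcal O}$, and that of $H^r(\Gamma)$ is $\|\cdot\|_{r,\Gamma}$. The letters $C,c$ denote positive constants that may change from line to line. For Sobolev spaces and layer potentials on Lipschitz boundaries we refer to \cite{McL}.

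\section{Retarded layer potentials}\label{sec:2}

Throughout, $d\ge2$ and $\Gamma$ is the boundary of a bounded Lipschitz open set $\Omega_-\subset\R^d$, with outward normal $\boldsymbol\nu$. Its surface measure satisfies
\begin{equation}\label{eq:growth}
|\Gamma\cap B|\le Cr^{d-1}\qquad\mbox{for every ball $B$ of radius $r$.}
\end{equation}

\paragraph{Potentials and operators.} For $\sigma:=\mathrm{Re}\,s>0$, let $E(\cdot\,;s)$ be the function with Fourier transform $(|\xi|^2+s^2)^{-1}$. It extends by continuity to $s=-\imath k\neq0$, where it is a fundamental solution of the Helmholtz equation. The potentials are
\[
\mathrm S(s)\lambda:=\int_\Gamma E(\cdot-\by;s)\lambda(\by)\dd\Gamma(\by),\qquad
\mathrm D(s)\varphi:=\int_\Gamma \partial_{\nu(\by)}E(\cdot-\by;s)\varphi(\by)\dd\Gamma(\by).
\]
The operators $\mathrm V(s)$ and $\mathrm K(s)$ are the averages of the two traces of $\mathrm S(s)$ and $\mathrm D(s)$. The operators $\mathrm K^t(s)$ and $-\mathrm W(s)$ are the averages of their two normal derivatives. Recall that $\mathrm V(s)$ is its own transpose and that $\mathrm K^t(s)$ is the transpose of $\mathrm K(s)$. To each of these six families $\mathrm F$ we attach two spaces and a function of a parameter $\alpha$:
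\[
\begin{array}{l|l|l}
\mathrm F & X\to Y & \mu_{\mathrm F}(\alpha)\\ \hline
\mathrm S & H^{-1/2}(\Gamma)\to H^1(\R^d) & (1+\alpha)/2\\
\mathrm D & H^{1/2}(\Gamma)\to H^1(\R^d\setminus\Gamma) & 1+\alpha/2\\
\mathrm V & H^{-1/2}(\Gamma)\to H^{1/2}(\Gamma) & \alpha\\
\mathrm K & H^{1/2}(\Gamma)\to H^{1/2}(\Gamma) & 1/2+\alpha\\
\mathrm K^t & H^{-1/2}(\Gamma)\to H^{-1/2}(\Gamma) & 1/2+\alpha\\
\mathrm W & H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma) & 1+\alpha
\end{array}
\]
Unless other spaces are indicated, $\|\mathrm F(s)\|$ is the norm from $X$ to $Y$. The classical bounds, collected in \cite{LS} and in \cite[Table 1]{DS}, give
\begin{equation}\label{eq:classical}
\|\mathrm F(s)\|\le C\sigma^{-1}|s|^{\mu_{\mathrm F}(1)},\qquad \sigma\ge1.
\end{equation}

\paragraph{The time domain.} Each $\mathrm F$ is the Laplace transform of a causal operator-valued distribution $\mathcal F$. The retarded potentials and operators are the convolutions with these distributions. Let $H^r_\sigma(X)$ be the space of causal distributions $g$ with $e^{-\sigma t}g\in H^r(\R;X)$. By Plancherel's theorem, $g\mapsto\mathcal F*g$ is bounded from $H^{r+\mu}_\sigma(X)$ to $H^r_\sigma(Y)$ if and only if $\|\mathrm F(s)\|\le C|s|^\mu$ on the line $\mathrm{Re}\,s=\sigma>0$.

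\section{Main results}\label{sec:3}

We begin with the classes of boundaries that appear in the statements. We say that $\Gamma$ has \emph{slope at most $L$} if it is contained in a finite union of rotated graphs of functions $\R^{d-1}\to\R$ with Lipschitz constant at most $L$. Nothing is assumed about the angles between these graphs. We call $\Gamma$ \emph{piecewise $\mathcal C^1$} if it is contained in a finite union of compact subsets of embedded $\mathcal C^1$ hypersurfaces, and we define \emph{piecewise $\mathcal C^{1,a}$} in the same way.

A piecewise $\mathcal C^1$ boundary has slope at most $L$ for every $L>0$. So does the boundary of any convex body. To see this, intersect all supporting half-spaces whose normals make an angle of at most $\arctan L$ with a given direction. The boundary of the intersection is a graph with Lipschitz constant at most $L$, and finitely many directions suffice to cover $\Gamma$.

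For $\kappa>0$ and $g\in L^2(\mathbb S)$, consider the Herglotz wave
\[
\mathcal H_\kappa g(\bx):=\int_{\mathbb S}e^{\imath\kappa\bx\cdot\omega}g(\omega)\dd\omega.
\]
An exponent $\alpha\in(0,1)$ is \emph{admissible} for $\Gamma$ if there is a constant $A$ such that
\begin{equation}\label{eq:trace}
\|\mathcal H_\kappa g\|_{\Gamma\cap B}^2\le A\,\kappa^{1-d}(\kappa r)^\alpha\|g\|_{\mathbb S}^2
\end{equation}
for all $\kappa$, all $g$ and all balls $B$, where $r$ is the radius of $B$.

\begin{theorem}\label{th:trace}
The following exponents are admissible.
\begin{itemize}
\item[{\rm(a)}] $\alpha=1/2$, for every Lipschitz boundary in $\R^2$.
\item[{\rm(b)}] Every $\alpha\in(1-1/d,1)$, for every Lipschitz boundary in $\R^d$.
\item[{\rm(c)}] $\alpha=1/2+c_d/\log(1/L)$, if $\Gamma$ has slope at most $L\le L_d$. Here $c_d,L_d>0$ depend only on $d$. In particular, every $\alpha\in(1/2,1)$ is admissible if $\Gamma$ is piecewise $\mathcal C^1$ or $\Omega_-$ is convex.
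\item[{\rm(d)}] $\alpha=1/2$, if $\Gamma$ is piecewise $\mathcal C^{1,a}$ for some $a\in(0,1]$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:bounds}
Let $\alpha$ be admissible for $\Gamma$. Then, for $|s|\ge1$,
\begin{alignat}{3}
\|\mathrm F(s)\|&\le C|s|^{\mu_{\mathrm F}(\alpha)},&\quad&\sigma\ge0,&\quad&\mathrm F\in\{\mathrm V,\mathrm K,\mathrm K^t,\mathrm W\},\label{eq:b1}\\
\|\mathrm F(s)\|&\le C(1+\sigma^{-1/2})|s|^{\mu_{\mathrm F}(\alpha)},&&\sigma>0,&&\mathrm F\in\{\mathrm S,\mathrm D\},\label{eq:b2}
\end{alignat}
and
\begin{equation}\label{eq:b3}
|s|\,\|\mathrm V(s)\|_{L^2(\Gamma)\to L^2(\Gamma)}+\|\mathrm K(s)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le C|s|^\alpha,\qquad\sigma\ge0.
\end{equation}
For each of the six families, every $r\in\R$ and every $\sigma>0$, the map
\begin{equation}\label{eq:b4}
H_\sigma^{r+\mu_{\mathrm F}(\alpha)}(X)\ni g\longmapsto \mathcal F*g\in H^r_\sigma(Y)
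\end{equation}
is bounded. If $d\ge3$, then $\sigma=0$ is allowed in \eqref{eq:b4} for the four boundary operators, so their bounds do not grow with time.
\end{theorem}

The next theorem shows that the exponents $\mu_{\mathrm F}(1/2)$ are optimal, both among Lipschitz curves and among $\mathcal C^1$ boundaries in any dimension.

\begin{theorem}\label{th:sharp}
For every $d\ge2$ there are a bounded $\mathcal C^1$ domain in $\R^d$ and a sequence $k_j\to\infty$ such that all six families satisfy
\[
\|\mathrm F(1-\imath k_j)\|\ge k_j^{\mu_{\mathrm F}(1/2)}/\log k_j.
\]
\end{theorem}

\begin{theorem}\label{th:lip}
There are a bounded Lipschitz domain in $\R^3$, a constant $c>0$ and a sequence $k_j\to\infty$ such that
\[
\|\mathrm V(-\imath k_j)\|_{L^2(\Gamma)\to L^2(\Gamma)}\ge k_j^{-1/2}\exp\Big(c\sqrt{\log k_j/\log\log k_j}\Big).
\]
In particular, $\alpha=1/2$ is not admissible for this boundary.
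\end{theorem}

\section{An oscillatory integral on rough graphs}\label{sec:4}

Let $m\ge1$ and
\[
\Phi(x,y):=\Big(1+\sum_{i=1}^{m+1}(x_i-y_i)^2\Big)^{1/2}.
\]
Fix $\ell\in(0,1)$ so small that $\Phi$ is holomorphic near the set of $(x,y)\in\mathbb C^{m+1}\times\mathbb C^{m+1}$ with $|x|_\infty,|y|_\infty\le4\ell$, and that $\|\partial_x\partial_y\Phi+I\|\le1/4$ on this set. Put $Q:=[-\ell,\ell]^m$.

Let $M$ be an integer larger than a constant $M_0$ that depends only on $m$. We take $M_0$ so large that all points used below belong to the set just described. Let $\mathcal G_M$ be the convex set of functions $h:\R^m\to\R$ with $|h(0)|\le2\ell$ and Lipschitz constant at most $1/M$, and write $\underline h(p):=(p,h(p))$.

We fix $h_2\in\mathcal G_M$. For $q,\tilde q\in Q$ and real $x$, the vector
\[
\zeta=(\zeta',\zeta_{m+1}):=\nabla_x\Phi(x,\underline h_2(q))-\nabla_x\Phi(x,\underline h_2(\tilde q))
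\]
differs from $\underline h_2(\tilde q)-\underline h_2(q)$ by at most $|q-\tilde q|/2$. Hence
\begin{equation}\label{eq:sep}
|\zeta'|\ge\tfrac12|q-\tilde q|,\qquad|\zeta|\le3|q-\tilde q|.
\end{equation}
We also fix $\tau>0$ and $f\in L^2(Q)$. For a cube $J\subset Q$ with center $q_J$, let $y_J:=\underline h_2(q_J)$ and
\[
T_J(x):=\int_Je^{\imath\tau\Phi(x,\underline h_2(q))}f(q)\dd q,\qquad F_J(x):=e^{-\imath\tau\Phi(x,y_J)}T_J(x).
\]

\begin{proposition}\label{prop:osc}
There is $C_0>1$, depending only on $m$, such that the following holds with $\eta:=\log C_0/\log M$. For all $h_1\in\mathcal G_M$, all cubes $J_0\subset Q$ of side $\rho$, and $|\beta|\le1$,
\begin{equation}\label{eq:osc}
\int_Q|(\partial^\beta F_{J_0})(\underline h_1(p))|^2\dd p\le C_M\,\tau^{-m}(1+\tau\rho)^{2|\beta|+\eta}\|f\|_{J_0}^2.
\end{equation}
The constant $C_M$ depends only on $m$ and $M$.
\end{proposition}

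\begin{proof}
In this proof $C$ depends only on $m$. If $\tau\rho\le M$, the result follows from the pointwise bound $|\partial^\beta F_{J_0}|\le C(1+\tau\rho)^{|\beta|}\rho^{m/2}\|f\|_{J_0}$. Otherwise, choose the integer $N\ge0$ with $M^{N+1}\le\tau\rho<M^{N+2}$, and set
\[
\rho_j:=\rho M^{j-N},\qquad\delta_j:=(\tau\rho_j)^{-1},\qquad0\le j\le N.
\]
Then $\delta_j\le1/M$ and $\rho_0\le M^2/\tau$. Let $\mathcal J_j$ be the partition of $J_0$ into cubes of side $\rho_j$. Let $\mathcal I_0$ consist of the cubes of a grid of size $\delta_0$ that meet $Q$, and let $\mathcal I_j$ be its subdivision into cubes of side $\delta_j$. For $I\in\mathcal I_j$ with center $p_I$, and $J\in\mathcal J_j$, we define $x_I:=\underline h_1(p_I)$ and
\[
c(I,J):=\max\{|F_J(z)|:\ z\in\mathbb C^{m+1},\ |z-x_I|_\infty\le4\delta_j\}.
\]
The quantities to be followed along the induction are
\[
\mathcal E_j:=\sum_{I\in\mathcal I_j}\sum_{J\in\mathcal J_j}|I|\,c(I,J)^2.
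\]

On the polydisc that defines $c(I,J)$, the imaginary part of the phase of $F_J$ is at most $C\tau\rho_j\delta_j=C$ in modulus. So $c(I,J)\le C\rho_j^{m/2}\|f\|_J$, and
\[
\mathcal E_0\le CM^{2m}\tau^{-m}\|f\|_{J_0}^2.
\]
By Cauchy's estimates, the left side of \eqref{eq:osc} is at most $C\delta_N^{-2|\beta|}\mathcal E_N$. Since $\delta_N^{-1}=\tau\rho$ and $C_0^N\le(\tau\rho)^\eta$, it is enough to prove that
\begin{equation}\label{eq:step}
\mathcal E_{j+1}\le C_0\,\mathcal E_j.
\end{equation}

Fix $I\in\mathcal I_j$ and $J^*\in\mathcal J_{j+1}$. Below, $I'$ runs over the cubes of $\mathcal I_{j+1}$ in $I$, and $J$ runs over the cubes of $\mathcal J_j$ in $J^*$. We have
\[
F_{J^*}(z)=\sum_Je^{\imath\tau(\Phi(z,y_J)-\Phi(z,y_{J^*}))}F_J(z).
\]
Put $z=x_I+\delta_jw$, with $|w|_\infty\le4$. As a function of $w$, the phase in this sum is real at $w=0$, and its gradient there is the real vector
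\[
\xi_J:=\rho_j^{-1}\big(\nabla_x\Phi(x_I,y_J)-\nabla_x\Phi(x_I,y_{J^*})\big).
\]
Its second derivatives are bounded by $C\tau\delta_j^2M\rho_j=CM\delta_j\le C$. The term with index $J$ is therefore $e^{\imath\xi_J\cdot w}$ times a holomorphic function bounded by $Cc(I,J)$. Expanding that function in a power series, we get
\begin{equation}\label{eq:series}
F_{J^*}(x_I+\delta_jw)=\sum_\gamma w^\gamma\sum_Jg_{J,\gamma}\,e^{\imath\xi_J\cdot w},\qquad|g_{J,\gamma}|\le C4^{-|\gamma|}c(I,J).
\end{equation}

By \eqref{eq:sep}, $|\xi_J|\le CM$, and the projections $\xi_J'\in\R^m$ are at distance at least $1/2$ from each other. Consequently, on $U:=[-1/2,1/2]^m$,
\begin{equation}\label{eq:bessel}
\int_U\Big|\sum_Jb_Je^{\imath\xi_J'\cdot u}\Big|^2\dd u\le C\sum_J|b_J|^2
\end{equation}
for all coefficients $b_J$. (Majorize the indicator of $U$ by a nonnegative Schwartz function whose Fourier transform is supported in the ball of radius $1/4$.)

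For every $I'$, choose a point $x_I+\delta_jw_{I'}$ at which the maximum $c(I',J^*)$ is attained. For $u\in U$, let $w(u):=w_{I'}$, where $I'$ contains $p_I+\delta_ju$. Then $|w(u)|_\infty\le1$. The function $h_1$ varies by at most $C\delta_j/M$ on $I$, and so
\[
w(u)=(u,0)+v(u)/M,\qquad v(u)\in\mathbb C^{m+1},\quad|v(u)|\le C.
\]
This is where the size of the slope matters. We substitute $w(u)$ in \eqref{eq:series} and expand $e^{\imath\xi_J\cdot v(u)/M}$ in its Taylor series:
\[
F_{J^*}(x_I+\delta_jw(u))=\sum_{\gamma,\gamma'}\frac{w(u)^\gamma(\imath v(u))^{\gamma'}}{\gamma'!}\sum_Jg_{J,\gamma}\Big(\frac{\xi_J}M\Big)^{\gamma'}e^{\imath\xi_J'\cdot u}.
\]
Taking norms in $L^2(U)$ and using \eqref{eq:bessel}, we obtain
\[
\Big(\sum_{I'}\frac{|I'|}{|I|}\,c(I',J^*)^2\Big)^{1/2}\le C\sum_{\gamma,\gamma'}\frac{4^{-|\gamma|}C^{|\gamma'|}}{\gamma'!}\Big(\sum_Jc(I,J)^2\Big)^{1/2}.
\]
The series converges, and its sum does not depend on $M$. Squaring, multiplying by $|I|$, and summing over $I$ and $J^*$ gives \eqref{eq:step}.
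\end{proof}

When the gradient of $h_1$ is H\"older continuous, the estimate can be used to remove its own loss.

\begin{proposition}\label{prop:holder}
Let $h_1\in\mathcal G_M$ satisfy $|h_1(0)|\le\ell$ and $|\nabla h_1(p)-\nabla h_1(\tilde p)|\le H|p-\tilde p|^a$. If $\eta<a/2$, then
\[
\int_{Q/2}|T_Q(\underline h_1(p))|^2\dd p\le C\tau^{-m}\|f\|_Q^2,
\]
where $C$ depends only on $m$, $M$, $a$ and $H$.
\end{proposition}

\begin{proof}
We may assume that $\tau\ge1/\ell$. Let $\chi\ge0$ be smooth, supported in $Q$ and equal to one on $Q/2$. Up to a null set, $Q\times Q$ is a disjoint union of products $J\times J'$ of dyadic subcubes of $Q$ with a common side $\rho\ge1/\tau$, of two kinds. In the first kind, $J$ and $J'$ touch and $\rho<2/\tau$. In the second kind, they do not touch but their parents do. Each cube occurs in a bounded number of pairs.

Let $P:=T_J\overline{T_{J'}}$ and $\Lambda:=\tau\rho$. We claim that
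\begin{equation}\label{eq:pair}
\Big|\int\chi(p)P(\underline h_1(p))\dd p\Big|\le C\tau^{-m}\Lambda^{\eta-a/2}\|f\|_J\|f\|_{J'}.
\end{equation}
The proposition follows by summing over the pairs of each size and then over the dyadic values of $\Lambda\ge1$.

For pairs of the first kind, \eqref{eq:pair} follows from $|T_J|\le\rho^{m/2}\|f\|_J$. Consider a pair of the second kind. Let $h_*$ be the mollification of $h_1$ at the scale
\[
\epsilon:=\Lambda^{-(1+a/2)/(1+a)},
\]
with a nonnegative even mollifier. Then
\[
h_*\in\mathcal G_M,\qquad|h_1-h_*|\le C\epsilon^{1+a}=C\Lambda^{-1-a/2},\qquad|\partial^\beta h_*|\le C_\beta\epsilon^{1-|\beta|}\quad(\beta\ne0).
\]
At real points, $P=e^{\imath\tau(\Phi(\cdot,y_J)-\Phi(\cdot,y_{J'}))}F_J\overline{F_{J'}}$, and the gradient of this phase is $\mathcal O(\Lambda)$. Proposition \ref{prop:osc} therefore gives
\[
\int_Q|(\nabla P)(\underline h(p))|\dd p\le C\tau^{-m}\Lambda^{1+\eta}\|f\|_J\|f\|_{J'}\qquad\forall h\in\mathcal G_M.
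\]
We integrate this along the segment from $h_*$ to $h_1$. It shows that replacing $h_1$ by $h_*$ in \eqref{eq:pair} produces an error bounded by the right side of \eqref{eq:pair}.

It remains to treat $h_*$. For $q\in J$ and $\tilde q\in J'$, let
\[
\psi(p):=\rho^{-1}\big(\Phi(\underline h_*(p),\underline h_2(q))-\Phi(\underline h_*(p),\underline h_2(\tilde q))\big).
\]
By \eqref{eq:sep}, $|\nabla\psi|\ge1/2-3/M\ge1/4$. Also, $|\partial^\beta\psi|\le C_\beta\epsilon^{1-|\beta|}$ for $\beta\neq0$. Each integration by parts in $\int\chi e^{\imath\Lambda\psi}\dd p$ thus gains a factor $(\Lambda\epsilon)^{-1}$, which is a fixed negative power of $\Lambda$. So this integral is $\mathcal O(\Lambda^{-m-1})$. Integrating it against $f(q)\overline{f(\tilde q)}$ gives at most $C\rho^m\Lambda^{-m-1}\|f\|_J\|f\|_{J'}$. Since $\rho^m\Lambda^{-m}=\tau^{-m}$, this proves \eqref{eq:pair}.
\end{proof}

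\section{Traces of Herglotz waves}\label{sec:5}

\begin{proposition}\label{prop:graph}
Let $d\ge3$ and $m=d-2$, and let $M$ be large in terms of $d$. Let $\Sigma$ be the graph of a function $h:\R^{d-1}\to\R$ with Lipschitz constant at most $1/M$. Let $b$ be smooth and supported in $\{1/2\le|\bx|\le2\}$. For $\tau\ge1$, the operator on $L^2(\Sigma)$ with kernel $e^{\pm\imath\tau|\bx-\by|}b(\bx-\by)$ has norm at most
\[
C\|\widehat b\|_{L^1}\,\tau^{-(d-2)/2+\eta/2},
\]
where $C$ depends only on $d$ and $M$. If $\nabla h$ has $a$-H\"older seminorm at most $H$ and $\eta<a/2$, the term $\eta/2$ can be omitted, with $C$ depending also on $a$ and $H$.
\end{proposition}

\begin{proof}
By conjugation we consider only the plus sign. Partition $\R^{d-1}$ into cubes of diameter $\ell/100$. The kernel connects each cube with a bounded number of others, so it is enough to treat one such pair. Writing $b(\bx-\by)$ as a Fourier integral reduces the problem on this pair to the kernel $e^{\imath\tau|\bx-\by|}$.

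After a rigid motion, both centers lie on the $x_1$ axis, one of them is the origin, and $h(0)=0$. Freeze $x_1$ and $y_1$, and let $t:=|x_1-y_1|$, which belongs to $[1/4,3]$. Write $x'=(x_1,tp)$ and $y'=(y_1,tq)$, so that $p,q\in Q/2$. Define
\[
h_1(p):=t^{-1}h(x_1,tp),\qquad h_2(q):=t^{-1}h(y_1,tq).
\]
These functions belong to $\mathcal G_M$, they satisfy $|h_i(0)|\le C/M\le\ell$, and
\[
|\bx-\by|=t\,\Phi(\underline h_1(p),\underline h_2(q)).
\]
Apply Proposition \ref{prop:osc} with $J_0=Q$ and $\beta=0$, or Proposition \ref{prop:holder}, with $t\tau$ in place of $\tau$. This gives the required bound in the variables $p,q$, uniformly in $x_1,y_1$. The frozen variables range over bounded intervals, so Minkowski's inequality finishes the proof.
\end{proof}

For general Lipschitz boundaries we use the weighted $L^2$ extension estimate of Du and Zhang \cite[Section 2]{DZ}, in the form for the sphere that underlies their bound on spherical averages of Fourier transforms.

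\begin{theorem}[Du and Zhang]\label{th:DZ}
Let $d\ge3$ and $d/2<\vartheta<d$. Let $\mathfrak m$ be a positive measure supported in the unit ball of $\R^d$, which gives mass at most $r^\vartheta$ to every ball of radius $r$. Then, for $R\ge1$ and $\varepsilon>0$,
\[
\int|\mathcal H_Rg|^2\dd\mathfrak m\le C_{d,\vartheta,\varepsilon}\,R^{-(d-1)\vartheta/d+\varepsilon}\|g\|_{\mathbb S}^2.
\]
\end{theorem}

\paragraph{Proof of Theorem \ref{th:trace}.} If $\kappa r\le1$, then \eqref{eq:trace} follows from \eqref{eq:growth} and $|\mathcal H_\kappa g|\le C\|g\|_{\mathbb S}$. Radii larger than $\mathrm{diam}\,\Gamma$ need not be considered. So we assume that $1/\kappa\le r\le\mathrm{diam}\,\Gamma$.

The squared norm of $\mathcal H_\kappa:L^2(\mathbb S)\to L^2(\Gamma\cap B)$ is the norm of $\mathcal H_\kappa\mathcal H_\kappa^*$. This operator has kernel $Z(\kappa(\bx-\by))$, where $Z(\bx):=\int_{\mathbb S}e^{\imath\bx\cdot\omega}\dd\omega$. When $d=2$ we have $|Z(\bx)|\le C|\bx|^{-1/2}$. Schur's test and \eqref{eq:growth} then bound the norm by $C(r/\kappa)^{1/2}$. This proves (a), and with it all the other statements for $d=2$.

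Let now $d\ge3$. Map $B$ onto the unit ball by a similarity, and let $\mathfrak m$ be a small fixed multiple of the surface measure of the image of $\Gamma\cap B$. By \eqref{eq:growth}, Theorem \ref{th:DZ} applies with $\vartheta=d-1$ and $R=\kappa r$. It bounds the squared norm by
\[
Cr^{d-1}(\kappa r)^{-(d-1)^2/d+\varepsilon}=C\kappa^{1-d}(\kappa r)^{1-1/d+\varepsilon},
\]
which is (b).

The left side of \eqref{eq:trace} is subadditive in $\Gamma$. For (c) and (d) we can therefore replace $\Gamma$ by a single graph with Lipschitz constant at most $1/M$. In case (c) we take $M=\lfloor1/L\rfloor$. In case (d) we take $M$ so large that $\eta<a/2$, and we cover $\Gamma$ by graphs that also have $a$-H\"older gradients.

The asymptotic expansion of $Z$ and a dyadic partition of unity give
\[
Z(\bx)=Z_0(\bx)+\sum_{\tau=2,4,8,\dots}\ \sum_\pm\tau^{(1-d)/2}e^{\pm\imath|\bx|}b_\tau^\pm(\bx/\tau).
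\]
Here $Z_0$ is bounded and supported in $|\bx|\le2$. The functions $b_\tau^\pm$ are supported in $1/2\le|\bx|\le2$, and each of their derivatives is bounded uniformly in $\tau$. By Schur's test, $Z_0$ contributes at most $C\kappa^{1-d}$.

Of the other terms, only those with $\tau\le4\kappa r$ are present. For such a term we dilate the graph by the factor $\kappa/\tau$. This preserves the Lipschitz constant, and multiplies the H\"older seminorm of the gradient by $(\tau/\kappa)^a\le C$. By Proposition \ref{prop:graph}, the term contributes at most
\[
C(\tau/\kappa)^{d-1}\,\tau^{(1-d)/2}\,\tau^{-(d-2)/2+\eta/2}=C\kappa^{1-d}\tau^{(1+\eta)/2},
\]
and $\eta$ is absent in case (d). The sum over $\tau$ is geometric. Since $\eta=\log C_0/\log M$, this proves (c) and (d).\qed

\section{The potentials and the integral operators}\label{sec:6}

Let $\alpha$ be admissible. The dual form of \eqref{eq:trace} says that
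\begin{equation}\label{eq:dual}
\kappa^{d-1}\int_{\mathbb S}|\widehat{f\mathrm d\Gamma}(\kappa\omega)|^2\dd\omega\le A(\kappa r)^\alpha\|f\|_\Gamma^2
\end{equation}
whenever $f\in L^2(\Gamma)$ is supported in a ball of radius $r$.

Let $\sigma>0$ and $k:=\max\{1,|s|\}$. We compare $\mathrm F(s)$ with $\mathrm F(k)$, for which \eqref{eq:classical} is already good enough. The kernel of the difference is built from
\[
G:=E(\cdot\,;s)-E(\cdot\,;k).
\]
For $|\beta|\le2$, the singularity of $\partial^\beta G$ is at most of order $|\bx|^{2-d}$, or logarithmic if $d=2$. Hence $G*(f\mathrm d\Gamma)\in\mathcal C^2(\R^d)$ for bounded $f$.

\begin{proposition}\label{prop:G}
Let $|\beta|\le2$ and $|s|\ge1$. Then
\begin{align}
\|\partial^\beta G*(f\mathrm d\Gamma)\|_\Gamma&\le Ck^{|\beta|-1+\alpha}\|f\|_\Gamma,\label{eq:G1}\\
\|\partial^\beta G*(f\mathrm d\Gamma)\|_{\R^d}&\le C\sigma^{-1/2}k^{|\beta|-1+\alpha/2}\|f\|_\Gamma.\label{eq:G2}
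\end{align}
If $d\ge3$, then \eqref{eq:G1} also holds for $|s|<1$.
\end{proposition}

\begin{proof}
We write $\kappa=|\xi|$. Factoring $\kappa^2+s^2$, we find that
\[
|\widehat G(\xi)|=\frac{|k^2-s^2|}{|\kappa^2+s^2|(\kappa^2+k^2)}\le\frac{Ck^2}{(\kappa+k)^3\,\big(\sigma+\big|\kappa-|\mathrm{Im}\,s|\big|\big)}.
\]
We use Plancherel's theorem and \eqref{eq:dual} with $r=\mathrm{diam}\,\Gamma$. They bound the square of the left side of \eqref{eq:G2} by
\[
Ck^{2|\beta|-2+\alpha}\|f\|_\Gamma^2\int_0^\infty\big(\sigma+\big|\kappa-|\mathrm{Im}\,s|\big|\big)^{-2}\dd\kappa.
\]
The integral is at most $2/\sigma$, which gives \eqref{eq:G2}.

For \eqref{eq:G1} we decompose in time, starting from
\[
\widehat G(\xi)=\int_0^\infty(e^{-st}-e^{-kt})\frac{\sin t\kappa}\kappa\dd t.
\]
Let $\phi$ be smooth, equal to one on $[0,1]$ and zero on $[2,\infty)$. Put $r_j:=2^j/k$, and let $N$ be the first index with $r_N\ge1+2\,\mathrm{diam}\,\Gamma$. We insert in the integral the cut-off functions
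\[
\phi(t/r_0),\qquad\phi(t/r_j)-\phi(t/r_{j-1})\quad(1\le j\le N),\qquad1-\phi(t/r_N),
\]
and call the resulting kernels $G_0$, $G_j$ and $G_\infty$.

For $t>|\bx|$, the fundamental solution of the wave equation is a multiple of $(t^2-|\bx|^2)^{(1-d)/2}$, and it vanishes if $d$ is odd. One integration by parts in $t$ shows that $|\partial^\beta G_\infty(\bx)|\le C/k$ for $|\bx|\le\mathrm{diam}\,\Gamma$ and $|s|\ge1$. If $d\ge3$ and $|s|<1$, the same bound holds by absolute convergence. So $G_\infty$ satisfies \eqref{eq:G1}.

Let $0\le j\le N$. By finite speed of propagation, $G_j$ is supported in $|\bx|\le2r_j$. Partition $\R^d$ into cubes of side $r_j$. Each cube interacts with a bounded number of others. On each pair we use Parseval's identity (justified by mollification), the Cauchy--Schwarz inequality on spheres, and \eqref{eq:dual}. Since $\widehat G_j$ is radial, the result is
\begin{equation}\label{eq:piece}
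\|\partial^\beta G_j*(f\mathrm d\Gamma)\|_\Gamma\le C\|f\|_\Gamma\int_0^\infty\kappa^{|\beta|}|\widehat G_j|\,(\kappa r_j)^\alpha\dd\kappa.
\end{equation}
Integration by parts in $t$ gives
\[
|\widehat G_0|\le\frac{Ck^2}{(\kappa+k)^4},\qquad|\widehat G_j|\le\frac{Cr_j}{\kappa\,(1+r_j|\kappa-k|)^4}\quad(1\le j\le N).
\]
The first bound uses that $e^{-st}-e^{-kt}$ vanishes at $t=0$. The second uses that $|s\pm\imath\kappa|$ and $|k\pm\imath\kappa|$ are at least $|\kappa-k|$ when $|s|=k$. It remains true for $|s|<1$, because the $r_j$ are bounded.

Since $0<\alpha<1$ and $kr_j\ge1$, the integral in \eqref{eq:piece} is at most $Ck^{|\beta|-1}(kr_j)^\alpha$. The sum over $j$ is geometric and $r_N\le C$. This proves \eqref{eq:G1}.
\end{proof}

\paragraph{Proof of Theorem \ref{th:bounds}.} It is enough to consider $\sigma>0$, since the boundary operators depend continuously on $s\neq0$. By \eqref{eq:classical},
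\[
\|\mathrm F(k)\|\le Ck^{\mu_{\mathrm F}(1)-1}\le Ck^{\mu_{\mathrm F}(\alpha)}.
\]
So for \eqref{eq:b1} and \eqref{eq:b2} we only need to estimate $\mathrm F_\bullet:=\mathrm F(s)-\mathrm F(k)$. We have
\[
\mathrm S_\bullet\lambda=G*(\lambda\mathrm d\Gamma),\qquad\mathrm D_\bullet\varphi=-\sum_i\partial_iG*(\nu_i\varphi\mathrm d\Gamma).
\]
Also, the tangential and normal derivatives of a function on $\Gamma$ are bounded by its full gradient.

By \eqref{eq:G1}, the norm of $\mathrm V_\bullet:L^2(\Gamma)\to H^1(\Gamma)$ is $\mathcal O(k^\alpha)$. By transposition, so is its norm from $H^{-1}(\Gamma)$ to $L^2(\Gamma)$. Interpolation gives \eqref{eq:b1} for $\mathrm V$.

The norms of $\mathrm K_\bullet$ from $L^2(\Gamma)$ to $L^2(\Gamma)$ and to $H^1(\Gamma)$ are $\mathcal O(k^\alpha)$ and $\mathcal O(k^{1+\alpha})$. Its norm into $H^{1/2}(\Gamma)$ is therefore $\mathcal O(k^{1/2+\alpha})$. This settles $\mathrm K$ and, by transposition, $\mathrm K^t$. The norm of $\mathrm W_\bullet$ is $\mathcal O(k^{1+\alpha})$ already in $L^2(\Gamma)$.

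By \eqref{eq:G2}, the norm of $\mathrm D_\bullet:L^2(\Gamma)\to H^1(\R^d)$ is $\mathcal O(\sigma^{-1/2}k^{1+\alpha/2})$. For $\mathrm S_\bullet$, let $|\beta|\le1$ and transpose \eqref{eq:G2}. The map $v\mapsto(\partial^\beta G*v)|_\Gamma$, defined on $L^2(\R^d)$, has norm $\mathcal O(\sigma^{-1/2}k^{\alpha/2})$ into $L^2(\Gamma)$ and $\mathcal O(\sigma^{-1/2}k^{1+\alpha/2})$ into $H^1(\Gamma)$. Interpolating and transposing back completes the proof of \eqref{eq:b2}.

For \eqref{eq:b3}, the differences are covered by \eqref{eq:G1}. Schur's test bounds $\mathrm V(k)$ by $C/k$ in $L^2(\Gamma)$. The double layer operator of the Laplacian is bounded in $L^2(\Gamma)$ by \cite{CMM}, and its kernel differs from that of $\mathrm K(k)$ by at most
\[
C\min\{k|\bx-\by|^{2-d},\,|\bx-\by|^{1-d}\}.
\]
Schur's test then bounds $\mathrm K(k)$ by $C\log(1+k)$.

Finally, \eqref{eq:b4} follows from Plancherel's theorem. If $d\ge3$, the argument above bounds the four boundary operators by $Ck^{\mu_{\mathrm F}(\alpha)}$ in the whole half-plane $\sigma>0$. The Paley--Wiener theorem then gives the case $\sigma=0$.\qed

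\section{Lower bounds}\label{sec:7}

Both examples start from a smooth bounded domain whose boundary contains a flat disc in the plane $x_d=0$. We perturb the disc inside disjoint balls $B_1,B_2,\dots$ that are centered on it and shrink to an interior point.

\subsection{A corrugated boundary}

The mechanism is that a corrugation with period equal to the wavelength turns a slowly varying density into a wave that grazes the boundary.

\begin{lemma}\label{lemma:ripple}
Let $B$ be one of the balls and $0<\theta\le1/2$. For every large $k$ there is a smooth function $h$, compactly supported in $B\cap\{x_d=0\}$ and with $|\nabla h|\le2\theta$, that has the following property. If $\Gamma$ coincides in $B$ with the graph of $h$, then
\[
\|\mathrm F(1-\imath k)\|\ge c\,k^{\mu_{\mathrm F}(1/2)}
\]
for all six families. The constant $c$ depends only on $B$, $\theta$ and the Lipschitz character of $\Gamma$.
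\end{lemma}

\begin{proof}
Let $B$ have center $\mathbf 0$ and radius $8l$. Take smooth functions $\psi,\chi\ge0$ supported in $|y'|<l$, with $\psi(0)>0$ and $\chi=1$ near the support of $\psi$. Put
\[
h(y'):=\theta k^{-1}\chi(y')\cos ky_1.
\]
Define densities on the graph by $\lambda\dd\Gamma=k\psi(y')e^{\imath ky_1}\dd y'$ and $\varphi=\psi(y')$. Then
\begin{equation}\label{eq:dens}
\|\lambda\|_{-1/2,\Gamma}\le Ck^{1/2},\qquad\|\varphi\|_{1/2,\Gamma}\le C.
\end{equation}
On the support of $\varphi$ we have $\boldsymbol\nu\dd\Gamma=\pm(\theta\sin ky_1,0,\dots,0,1)\dd y'$.

Let $s=1-\imath k$, $u_1:=\mathrm S(s)\lambda$ and $u_2:=\mathrm D(s)\varphi$. The expansion of Hankel functions gives
\[
E(\bx;s)=k^{(d-3)/2}e^{\imath k|\bx|}b_k(|\bx|),
\]
where $b_k(r)$ converges in $\mathcal C^\infty(0,\infty)$ to a nonzero multiple of $r^{(1-d)/2}e^{-r}$.

We evaluate $u_1$ and $u_2$ at $\bx=(x',k^{-1/2}z)$, where $|x'-3l\mathbf e_1|<l$ and $|z|\le1$. On the support of $\psi$ the function $h$ depends only on $y_1$. For fixed $y_1$ we apply stationary phase in $y'':=(y_2,\dots,y_{d-1})$, a step that is void if $d=2$. The only critical point is $y''=x''$, and it is nondegenerate. The phase there is
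\[
kt+z^2/(2t)+o(1),\qquad t:=x_1-y_1\ge l.
\]
In the remaining integral over $y_1$, the rapidly oscillating factors cancel for $u_1$. For $u_2$ they leave $e^{-\imath ky_1}\sin ky_1$, which tends weakly to $1/(2\imath)$. Therefore, uniformly in $(x',z)$,
\[
k^{-1/2}e^{-\imath kx_1}u_i(\bx)\longrightarrow c_i\int_0^\infty t^{-1/2}e^{-t+\imath z^2/(2t)}\psi(x_1-t,x'')\dd t,\qquad c_i\ne0.
\]
The limit is nonzero near $(x',z)=(3l\mathbf e_1,0)$.

Test $\partial_1u_i$ against $e^{-\imath kx_1}$ times a fixed bump function of $(x',z)$, supported near this point and in $z>0$. After an integration by parts, the result has modulus at least $ck$. The test function has $L^2$ norm $\mathcal O(k^{-1/4})$.

Next test the trace of $u_i$ against $e^{-\imath kx_1}$ times a fixed bump function of $x'$. The result has modulus at least $ck^{1/2}$. The test function has $H^{-1/2}$ norm $\mathcal O(k^{-1/2})$. Altogether,
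\[
\|\nabla u_i\|_{\R^d\setminus\Gamma}\ge ck^{5/4},\qquad\|\mathrm V(s)\lambda\|_{1/2,\Gamma}\ge ck,\qquad\|\mathrm K(s)\varphi\|_{1/2,\Gamma}\ge ck.
\]
With \eqref{eq:dens}, this proves the claim for $\mathrm S$, $\mathrm D$, $\mathrm V$, $\mathrm K$ and $\mathrm K^t$. For $\mathrm W$, Green's formula gives
\[
\mathrm{Re}\big(\overline s\,\langle\mathrm W(s)\varphi,\varphi\rangle_\Gamma\big)=\|\nabla u_2\|_{\R^d\setminus\Gamma}^2+|s|^2\|u_2\|_{\R^d}^2\ge ck^{5/2},
\]
so that $\|\mathrm W(s)\|\ge ck^{3/2}$.
\end{proof}

\paragraph{Proof of Theorem \ref{th:sharp}.} Apply Lemma \ref{lemma:ripple} in $B_j$ with $\theta=2^{-j}$. The slopes tend to zero, so the resulting boundary is $\mathcal C^1$. Its Lipschitz character is bounded independently of the frequencies. We can therefore choose $k_j\to\infty$ so large that the constant of the lemma for $B_j$ exceeds $1/\log k_j$.\qed

\subsection{A Lipschitz surface adapted to lattice points}

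We look for many plane waves of the same frequency that are all in phase on a large part of a Lipschitz surface. Combining lattice points with a thin slab is a familiar device for fractal measures \cite{Du}. Products of Gaussian integers similar to ours appear in \cite{CG}. What has to be arranged here is that the set of coherence fits on a graph of bounded slope.

Let $n\ge2$ and $b:=100\,(n+1)!$. For $\varepsilon\in\{-1,1\}^n$, consider
\[
\zeta_\varepsilon:=\prod_{j=1}^n(b+\imath\varepsilon_jj)=\sum_{j=0}^n\imath^{n-j}a_j(\varepsilon)\,b^j
\]
as a point of $\mathbb Z^2$. The $a_j(\varepsilon)$ are the elementary symmetric functions of $\varepsilon_1,2\varepsilon_2,\dots,n\varepsilon_n$. They are integers, and
\begin{equation}\label{eq:digits}
\sum_j|a_j(\varepsilon)|\le(n+1)!=b/100.
\end{equation}
Different signs give different polynomials in $b$, so \eqref{eq:digits} shows that the $2^n$ points $\zeta_\varepsilon$ are distinct. They all have the same modulus $\Lambda$, and $b^n\le\Lambda\le(2b)^n$.

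The useful feature is that each power of $b$ multiplies a single coordinate direction. At each scale, the waves are thus in phase along a family of parallel lines.

\begin{lemma}\label{lemma:curve}
There are a function $f:\R\to\R$ with Lipschitz constant at most $21$, and a set $\mathcal A\subset\R$ that has measure $(4/5)^{n+1}$ in each interval $[p,p+1]$, $p\in\mathbb Z$, such that
\[
\mathrm{dist}\big(\zeta_\varepsilon\cdot(f(v)+v,\,f(v)-v),\,\mathbb Z\big)\le1/25\qquad\forall v\in\mathcal A,\quad\forall\varepsilon.
\]
\end{lemma}

\begin{proof}
Start with $f_{-1}=0$ and call the intervals $[p,p+1]$ good. At step $j=0,\dots,n$, the function $f_{j-1}$ is affine on each good interval, with slope of modulus at most one. Divide the good intervals into pieces of length $b^{-j}$, which is possible because $5$ divides $b$.

On each piece, choose $p\in\mathbb Z$ so that the affine function
\[
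v\mapsto pb^{-j}-(-1)^{n-j}v
\]
differs from $f_{j-1}$ by at most $b^{-j}/2$ at the midpoint. Let $f_j$ be this function on the middle four fifths of the piece, which becomes a new good interval. On the two remaining tenths, let $f_j$ be the affine function that joins it to the value of $f_{j-1}$ at the end of the piece. Elsewhere let $f_j=f_{j-1}$. Then $|f_j-f_{j-1}|\le2b^{-j}$, and all slopes have modulus at most $21$.

Let $f:=f_n$, and let $\mathcal A$ be the union of the last good intervals. Since $|f-f_j|\le4b^{-j-1}$, we have
\[
\mathrm{dist}\big(b^j(f(v)+(-1)^{n-j}v),\,\mathbb Z\big)\le4/b,\qquad v\in\mathcal A,\quad0\le j\le n.
\]
The scalar product in the statement is the sum of the numbers $\pm a_j(\varepsilon)\,b^j(f(v)+(-1)^{n-j}v)$. The result follows from \eqref{eq:digits}.
\end{proof}

\paragraph{Proof of Theorem \ref{th:lip}.} Assume that the flat disc lies in the ball of radius $1/2$ about the origin, and let $B$ be one of the balls $B_j$. Parametrize the plane $x_3=0$ by $(q+v,q-v,0)$. Let $\chi(v,q)\in[0,1]$ be a smooth cut-off function that is compactly supported in $B$ and equal to one on some square. We replace the plane in $B$ by the surface
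\[
\bx=(q+v,\,q-v,\,0)+h(v,q)\,(1,1,1),\qquad h:=\Lambda^{-1}\chi\,\mathrm{dist}\big(f(\Lambda v)-\Lambda q,\,\mathbb Z\big).
\]
This is a graph in the direction $(1,1,1)$. If $n$ is large in terms of $B$, its Lipschitz constant is bounded by an absolute constant.

Let $\Sigma$ be the part of the surface on which
\[
\chi=1,\qquad\Lambda v\in\mathcal A,\qquad f(\Lambda v)-\Lambda q\in[0,1/2]+\mathbb Z.
\]
For large $n$ we have $|\Sigma|\ge c_B(4/5)^n$. On $\Sigma$, the number $\Lambda(q+h)$ differs from $f(\Lambda v)$ by an integer. By Lemma \ref{lemma:curve}, every $\bx\in\Sigma$ therefore satisfies
\[
\mathrm{dist}\big(\Lambda\zeta_\varepsilon\cdot x',\,\mathbb Z\big)\le1/25,\qquad|x'|\le1,\qquad|x_3|\le1/\Lambda.
\]

Put $k:=2\pi\Lambda^2$, and consider the sets
\[
\Theta_\varepsilon:=\{\xi\in\R^3:\ |\xi|=k,\ |\xi'-2\pi\Lambda\zeta_\varepsilon|\le1/4,\ |\xi_3|\le\Lambda/4\}.
\]
They are disjoint. Each has area at least $c\Lambda$, because $k-(k^2-\xi_3^2)^{1/2}\le1/100$ when $|\xi_3|\le\Lambda/4$. For $\xi\in\Theta_\varepsilon$ and $\bx\in\Sigma$, the distance from $\xi\cdot\bx$ to $2\pi\mathbb Z$ is at most $2\pi/25+1/2<1$. So the indicator $\lambda$ of $\Sigma$ satisfies $|\widehat{\lambda\mathrm d\Gamma}|\ge|\Sigma|/2$ on every $\Theta_\varepsilon$.

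The imaginary part of $E(\bx;-\imath k)$ is $\sin(k|\bx|)/(4\pi|\bx|)$. Hence
\[
\mathrm{Im}\,\langle\mathrm V(-\imath k)\lambda,\lambda\rangle_\Gamma=\frac1{16\pi^2k}\int_{|\xi|=k}|\widehat{\lambda\mathrm d\Gamma}|^2\ge c\,2^n\Lambda k^{-1}|\Sigma|^2.
\]
Dividing by $\|\lambda\|_\Gamma^2=|\Sigma|$, we find that for large $n$
\[
\|\mathrm V(-\imath k)\|_{L^2(\Gamma)\to L^2(\Gamma)}\ge c_B(8/5)^nk^{-1/2}\ge(3/2)^nk^{-1/2}.
\]
Finally, $n\le\log k\le Cn^2\log n$, and so $n\ge c\sqrt{\log k/\log\log k}$ with an absolute constant $c$.

This lower bound does not depend on the part of $\Gamma$ outside $B$. We carry out the construction in every $B_j$, with sufficiently large $n=n_j\to\infty$. The perturbed disc is a single Lipschitz graph in the direction $(1,1,1)$, and the theorem follows.\qed

\section{Comparison with known bounds}\label{sec:8}

Table \ref{table:1} lists the number of time derivatives lost in \eqref{eq:b4}. By Theorem \ref{th:sharp}, no entry in the last column can be lowered for Lipschitz curves or for $\mathcal C^1$ boundaries. The entries for $\mathrm S$ and $\mathrm V$ are attained as soon as $\Gamma$ has a flat piece, since that part of Lemma \ref{lemma:ripple} does not use the corrugation. For smooth or convex boundaries we do not claim that the other entries are optimal. Better bounds for the double layer on piecewise smooth surfaces are given in \cite{HT}.

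\begin{table}[ht]
\centering
\begin{tabular}{l|c|c|c}
 & classical & Lipschitz in $\R^3$ & Lipschitz in $\R^2$,\\
 & \cite{BH1,BH2} & & piecewise $\mathcal C^{1,a}$ in $\R^d$\\ \hline
$\mathrm S$ & $1$ & $5/6+\varepsilon$ & $3/4$\\
$\mathrm D$ & $3/2$ & $4/3+\varepsilon$ & $5/4$\\
$\mathrm V$ & $1$ & $2/3+\varepsilon$ & $1/2$\\
$\mathrm K,\mathrm K^t$ & $3/2$ & $7/6+\varepsilon$ & $1$\\
$\mathrm W$ & $2$ & $5/3+\varepsilon$ & $3/2$
\end{tabular}
\caption{Exponents of $|s|$, with $\varepsilon>0$ arbitrary. For piecewise $\mathcal C^1$ boundaries and convex bodies, the last column holds with $\varepsilon$ added.}\label{table:1}
\end{table}

On the imaginary axis, \eqref{eq:b3} is a statement about the Helmholtz equation. For Lipschitz surfaces in $\R^3$, the $L^2$ bounds of \cite{CGLL} are $\mathcal O(1)$ for the single layer operator and $\mathcal O(k)$ for the double layer operator. They now become $\mathcal O(k^{-1/3+\varepsilon})$ and $\mathcal O(k^{2/3+\varepsilon})$. The bound $\mathcal O(k^{-1/2}\log k)$ of \cite{GS} for piecewise $\mathcal C^{1,1}$ surfaces becomes $\mathcal O(k^{-1/2})$, and it holds for piecewise $\mathcal C^{1,a}$ surfaces with any $a>0$.

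Theorem \ref{th:lip} shows that the bound of \cite{GS} does not extend to all Lipschitz surfaces. The factor it exhibits is smaller than every power of $k$, however. Whether every $\alpha>1/2$ is admissible for every Lipschitz surface in $\R^3$ remains open.

\end{document}
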